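\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{hypothesis}{Hypothesis}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathrm{H}}
\newcommand{\NE}{\mathrm{NE}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}

\title[The mirror theorem for singular double covers]
{A short proof of the mirror theorem for singular double cover
Calabi--Yau varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

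\begin{abstract}
Lee, Lian, and Yau showed that the untwisted genus zero orbifold
Gromov--Witten invariants of a singular Calabi--Yau double cover of a toric
manifold are computed by the periods of its mirror. They treated the trivial
nef-partition and the double cover of \(\PP^{3}\) branched along eight planes.
We give a short proof that works for every nef-partition. It rests on
Givental's theorem for smooth complete intersections in toric manifolds, and
needs neither the mirror theorem for toric stacks nor the orbifold quantum
Lefschetz theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivations}
Candelas, de la Ossa, Green, and Parkes \cite{CdGP} discovered that the
rational curves on a Calabi--Yau (CY) manifold can be counted using the periods
of a second one. For smooth complete intersections this became a theorem in the
work of Givental \cite{Giv} and of Lian, Liu, and Yau \cite{LLiuY}. Hosono,
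Lee, Lian, and Yau \cite{HLLY} later proposed a class of \emph{singular} mirror
pairs \((Y,Y^{\vee})\). These are double covers of toric manifolds \(X\) and
\(X^{\vee}\), with branch divisors prescribed by dual nef-partitions. The
periods of \(Y^{\vee}\) satisfy a GKZ system with half-integral exponents,
whose solutions are the components of a cohomology-valued \(B\)-series
\cite{LLY22}.

In \cite{LLY25}, Lee, Lian, and Yau proved that this series computes the
untwisted genus zero orbifold Gromov--Witten invariants of \(Y\) when the
nef-partition is trivial. They also worked out two examples over \(\PP^{3}\),
one of which appears in \cite{Lee}. Their method is to place \(Y\) in a toric
orbifold, obtained from a \(\PP^{1}\)-bundle by a contraction, a sequence of
star subdivisions, a simplicialization, and a finite quotient. They then apply
the mirror theorem for toric stacks \cite{CCIT} and the orbifold quantum
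Lefschetz theorem \cite{Tse}. General nef-partitions are deferred there to a
later paper.

The purpose of this note is to show that the ambient orbifold and both orbifold
theorems can be dispensed with. The resulting argument is the same for all
nef-partitions.

\subsection{Statements of the main results}
Let \(X\) be a projective toric manifold of dimension \(n\) with toric divisors
\(D_{1},\ldots,D_{p}\). Let \(-K_{X}=E_{1}+\cdots+E_{r}\) be a nef-partition,
and choose \(s_{i}\in\HH^{0}(X,E_{i})\). As in \cite{LLY25}, we assume the
following throughout.

\begin{hypothesis}
Each \(\operatorname{div}(s_{i})\) is smooth, and
\(\sum_{j}D_{j}+\sum_{i}\operatorname{div}(s_{i})\) is a reduced simple normal
crossing divisor.
\end{hypothesis}

Let \(Y\to X\) be the double cover branched along this divisor, viewed as an
orbifold. Let \(J_{Y}\) be its \(J\)-function with insertions from \(X\)
(Definition \ref{def:J}). Write \(B=B_{0}+B_{1}+\cdots\) for the \(B\)-series
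(Definition \ref{def:B}), where \(B_{k}\) takes values in \(\HH^{2k}(X)\). Put
\begin{equation}\label{eq:gamma}
\widehat{\Gamma}:=\prod_{j=1}^{p}\Gamma(1+D_{j})
\prod_{i=1}^{r}\frac{\Gamma(1+E_{i})}{\Gamma(1+2E_{i})}\in\HH^{\bullet}(X).
\end{equation}

\begin{theorema}[=Theorem \ref{thm:main}]\label{thm:A}
For every nef-partition, the change of variables \(\tau=B_{1}/B_{0}\) gives
\[
J_{Y}\Bigl(\frac{\tau}{2};\frac{1}{2}\Bigr)
=\widehat{\Gamma}\cdot\frac{B}{B_{0}}.
\]
This identity determines all untwisted genus zero orbifold Gromov--Witten
invariants of \(Y\) with insertions from \(X\), including descendants.
\end{theorema}

The case \(r=1\) is the mirror theorem of \cite[\S5.5]{LLY25}, with the change
of variables written out. Taking \(X=\PP^{3}\), we also recover the two mirror
theorems of \cite[\S\S3--4]{LLY25}.

\begin{theorema}[=Theorem \ref{thm:P3}]
For every nef-partition on \(\PP^{3}\), the mirror map identifies the
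\(A\)-model correlation function of \(Y\) with the normalized Yukawa coupling
of \(Y^{\vee}\).
\end{theorema}

The identity in Theorem \ref{thm:A} is proved in three steps.
\begin{itemize}
\item[(1)] Taking a square root of each factor of the branch equation gives a
CY manifold \(Y'\) with \(Y=Y'/G\), for a finite group \(G\).
\item[(2)] Rational curves are simply connected, so they lift from the orbifold
to \(Y'\). Hence the untwisted invariants of \(Y\) are those of \(Y'\) divided
by \(|G|\).
\item[(3)] The manifold \(Y'\) is a complete intersection in a
\((\PP^{1})^{r}\)-bundle over \(X\), and it misses the divisors at infinity.
This allows us to set the fibre variables in Givental's formula equal to zero.
What is left is the \(B\)-series.
\end{itemize}

\begin{remark}
Each step has precedents, and our contribution is to combine them. The space
\(Y'\) is the pre-quotient space of \cite{LLY25} in the cases treated there.
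For hyperplane arrangements it goes back to \cite{Ter,GSSZ}, and iterated
double covers are used in \cite{HL} to study Hodge numbers. Step (2) is a
standard covering space argument; compare \cite{JKK,LS}. In \cite{LLY25} such a
comparison is obtained for the two examples, but only as a consequence of
computing both sides.

The \(\PP^{1}\)-bundle is considered in \cite[Appendix A]{LLY25}. It is set
aside there because no general way of removing the extra Novikov variable was
at hand. The device that removes it in step (3) was used for root stacks by
Fan, Tseng, and You \cite[\S3.2]{FTY}; see also \cite[\S3.2]{TY}. The
duplication formula is used as in \cite[\S5.4]{LLY25}. The passage from one
insertion to several is the method of Y.-P.~Lee and Pandharipande \cite{LP}.
\end{remark}

\begin{remark}
Some form of the classical mirror theorem has to enter. For eight planes in
\(\PP^{3}\), the manifold \(Y'\) is an intersection of four quadrics in
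\(\PP^{7}\), and by step (2) Theorem \ref{thm:A} is equivalent to the mirror
theorem for that threefold. We do not revisit the separate result on extremal
transitions in \cite[\S6]{LLY25}.
\end{remark}

\section{Preliminaries}
The following conventions are used throughout.
\begin{itemize}
\item Cohomology has complex coefficients. The ring \(\HH^{\bullet}(X)\) is
generated by the \(D_{j}\), and \(\HH_{2}(X;\ZZ)\) is torsion free.
\item \(x_{1},\ldots,x_{p}\) are the homogeneous coordinates of \(X\). Sections
of line bundles are written as polynomials in \(x\).
\item A nef-partition is a partition of \(\{D_{1},\ldots,D_{p}\}\) into \(r\)
non-empty sets whose sums \(E_{i}\) are nef. On a toric manifold, nef divisors
are base point free.
\item \(\NE(X)\) is the semigroup of effective curve classes. For a projective
toric manifold, it is the set of integral points of the Mori cone \cite{Cas}.
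Series in \(t\in\HH^{2}(X)\) are formal in the monomials \(e^{t\cdot d}\),
\(d\in\NE(X)\), with coefficients polynomial in \(t\).
\item Functions of cohomology classes are defined by Taylor expansion. We put
\((c)_{k}:=\Gamma(c+k)/\Gamma(c)\). In particular,
\begin{equation}\label{eq:negative}
\frac{1}{(1+c)_{k}}=c(c-1)\cdots(c+k+1)\quad\text{for }k<0.
\end{equation}
\end{itemize}

\subsection{Calabi--Yau double covers}
The double cover \(\pi\colon Y\to X\) is the hypersurface
\[
u^{2}=x_{1}\cdots x_{p}\,s_{1}(x)\cdots s_{r}(x)
\]
in the total space of \(-K_{X}\). It has quotient singularities. As an
orbifold, \(Y\) means the unique smooth Deligne--Mumford stack with this coarse
space whose stabilizers are trivial in codimension one \cite[\S4.1]{FMN}. By
Lemma \ref{lem:cover} below, this is the quotient stack used in \cite{LLY25}.

\subsection{The cohomology-valued \texorpdfstring{\(B\)}{B}-series}

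\begin{definition}[Cf.~{\cite[\S1.2]{LLY22}}]\label{def:B}
For \(t\in\HH^{2}(X)\), set
\[
B(t):=\sum_{d\in\NE(X)}e^{t+t\cdot d}\,
\frac{\prod_{i=1}^{r}\Gamma(\frac12+E_{i}+E_{i}\cdot d)}
{\Gamma(\frac12)^{r}\prod_{j=1}^{p}\Gamma(1+D_{j}+D_{j}\cdot d)}.
\]
\end{definition}

In \cite{LLY22,LLY25} the series is written in terms of the coefficients of the
branch equations of \(Y^{\vee}\). There is one coefficient \(w_{j}\) for each
\(D_{j}\), and one constant term \(w_{0,i}\) for each \(E_{i}\). Their series
is
\[
\prod_{i}w_{0,i}^{-1/2}\cdot e^{\pi\sqrt{-1}\,c_{1}(X)}B(t),\quad
t=\sum_{j}(\log w_{j})D_{j}-\sum_{i}(\log w_{0,i}+\pi\sqrt{-1})E_{i}.
\]
Thus \(B_{0}\) is the normalized holomorphic period and \(B_{1}/B_{0}\) is the
mirror map. The variety \(Y^{\vee}\) enters Theorem \ref{thm:A} only through
this series.

\subsection{Untwisted invariants}
Let \(V\) be a projective manifold or orbifold. We write
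\(\langle a_{1}\psi^{l_{1}},\ldots,a_{m}\psi^{l_{m}}\rangle_{V,\gamma}\) for
its genus zero descendant invariant in the curve class \(\gamma\). For an
orbifold we use the theory of \cite{AGV}, with every marking in the untwisted
sector.

Suppose that \(V\to X\) is finite and surjective. For
\(a_{i}\in\HH^{\bullet}(X)\) and \(\beta\in\HH_{2}(X;\ZZ)\), we pull the
\(a_{i}\) back to \(V\) and let \(\langle\cdots\rangle^{V}_{\beta}\) be the sum
of \(\langle\cdots\rangle_{V,\gamma}\) over all \(\gamma\) with image
\(\beta\). The pairing \(\int_{V}ab=\deg(V/X)\int_{X}ab\) on
\(\HH^{\bullet}(X)\) is perfect, so the following definition makes sense.

\begin{definition}\label{def:J}
For \(\tau\in\HH^{2}(X)\), let \(J_{V}(\tau;\alpha)\) be the
\(\HH^{\bullet}(X)\)-valued series such that, for all \(a\in\HH^{\bullet}(X)\),
\[
\int_{V}a\,J_{V}(\tau;\alpha)=\int_{V}a\,e^{\tau/\alpha}
+\sum_{\beta\neq0}e^{\tau\cdot\beta}
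\Bigl\langle\frac{a\,e^{\tau/\alpha}}{\alpha(\alpha-\psi)}
\Bigr\rangle^{V}_{\beta}.
\]
\end{definition}

\subsection{Two results on smooth varieties}
Besides the string, divisor, and splitting axioms, we use two results from
Gromov--Witten theory. The first is the CY case of Givental's theorem, at
\(\hbar=1\). The properties of virtual classes on which it relies are
established in \cite{GP,KKP}.

\begin{theorem}[{\cite[Theorem 0.1]{Giv}}]\label{thm:givental}
Let \(P\) be a projective toric manifold with toric divisors
\(U_{1},\ldots,U_{N}\). Let \(L_{1},\ldots,L_{r}\) be nef divisors with sum
\(-K_{P}\), and let \(V\subset P\) be a smooth complete intersection of members
of the \(|L_{i}|\). For \(\mathbf{t}\in\HH^{2}(P)\), put
\[
I:=\sum_{\delta\in\NE(P)}e^{\mathbf{t}+\mathbf{t}\cdot\delta}\,
\frac{\prod_{i}(1+L_{i})_{L_{i}\cdot\delta}}
{\prod_{j}(1+U_{j})_{U_{j}\cdot\delta}}\,\bigg|_{V}.
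\]
Let \(I_{k}\) be the component of \(I\) in \(\HH^{2k}(V)\), and let
\(\tau=I_{1}/I_{0}\). Then for every \(a\in\HH^{\bullet}(P)\),
\begin{equation}\label{eq:givental}
\int_{V}a\,\frac{I}{I_{0}}=\int_{V}a\,e^{\tau}
+\sum_{\gamma\neq0}e^{\tau\cdot\gamma}
\Bigl\langle\frac{a\,e^{\tau}}{1-\psi}\Bigr\rangle_{V,\gamma}.
\end{equation}
\end{theorem}

The second is needed only for invariants with more than one insertion.

\begin{theorem}[{\cite[Corollary 1]{LP}}]\label{thm:LP}
Let \(L\) be a divisor on a projective manifold \(V\), and let \(m\ge2\). On
the virtual class of \(\Mbar_{0,m}(V,\gamma)\) one has
\[
\psi_{m}=-\psi_{1}+\sum_{\gamma'}\Delta_{\gamma'},\qquad
\mathrm{ev}_{m}^{*}L=\mathrm{ev}_{1}^{*}L+(L\cdot\gamma)\psi_{1}
-\sum_{\gamma'}(L\cdot\gamma')\Delta_{\gamma'}.
\]
Here \(\Delta_{\gamma'}\) is the sum of the virtual boundary divisors that
separate the markings \(1\) and \(m\) and have class \(\gamma'\) on the side of
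\(m\).
\end{theorem}

\section{A mirror theorem for Calabi--Yau double covers}

\subsection{The pre-quotient space}
Let \(P\) be the fibre product over \(X\) of the \(r\) bundles
\(\PP(\mathcal{O}\oplus\mathcal{O}(E_{i}))\). It is a projective toric
manifold. Its homogeneous coordinates are the \(x_{j}\) together with \(r\)
pairs \((y_{i},\eta_{i})\neq(0,0)\). We write \(\xi_{i}\) for the class of the
divisor at infinity \(\{\eta_{i}=0\}\), so that \(\{y_{i}=0\}\) has class
\(E_{i}+\xi_{i}\). Define
\[
Y':=\bigl\{\,y_{i}^{2}=\eta_{i}^{2}\,s_{i}(x_{1}^{2},\ldots,x_{p}^{2}),\quad
1\le i\le r\,\bigr\}\subset P.
\]
No \(\eta_{i}\) vanishes on \(Y'\), since \(y_{i}\) would vanish with it. Hence
\begin{equation}\label{eq:xi}
\xi_{i}|_{Y'}=0,
\end{equation}
and we may set \(\eta_{i}=1\) on \(Y'\). We obtain a commutative diagram
\begin{equation}\label{eq:square}
\begin{tikzcd}
Y'\ar[r,"\varphi"]\ar[d,"\pi'"'] & Y\ar[d,"\pi"]\\
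X\ar[r,"\Phi"] & X
\end{tikzcd}
\end{equation}
in which
\[
\pi'(x,y)=x,\quad \Phi(x)=(x_{1}^{2},\ldots,x_{p}^{2}),\quad
\varphi(x,y)=(\Phi(x),\,x_{1}\cdots x_{p}y_{1}\cdots y_{r}).
\]
The map \(\pi'\) has degree \(2^{r}\) and is the quotient by the sign changes
of the \(y_{i}\). Let \(G\) be the group of automorphisms of \(Y'\) given by
changing an even number of signs among the \(p+r\) coordinates \(x_{j},y_{i}\).

\begin{lemma}\label{lem:cover}
The variety \(Y'\) is smooth and connected of dimension \(n\), and
\(|G|=2^{n+r-1}\). The map \(\varphi\) identifies the orbifold \(Y\) with
\([Y'/G]\).
\end{lemma}

\begin{proof}
Consider a toric chart \(\operatorname{Spec}R\cong\CC^{n}\) of \(X\), say
\(x_{n+1}=\cdots=x_{p}=1\). It is its own preimage under \(\Phi\). Let
\(g_{1},\ldots,g_{n+r}\in R\) be the \(n\) coordinates followed by
\(s_{1},\ldots,s_{r}\). The preimages of the chart under \(\pi\) and
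\(\pi\circ\varphi\) have coordinate rings
\[
R[u]/(u^{2}-g_{1}\cdots g_{n+r})\quad\text{and}\quad
R[v_{1},\ldots,v_{n+r}]/(v_{k}^{2}-g_{k})_{k},
\]
where \(v=(x_{1},\ldots,x_{n},y_{1},\ldots,y_{r})\) and
\(\varphi^{*}u=v_{1}\cdots v_{n+r}\).

In this chart \(G\) is the group of even sign changes of \(v\). Indeed,
\(D_{n+1},\ldots,D_{p}\) is a basis of \(\operatorname{Pic}X\), so the signs of
\(x_{n+1},\ldots,x_{p}\) can be restored by rescaling with an element of
\(\operatorname{Hom}(\operatorname{Pic}X,\{\pm1\})\). Such a rescaling is even,
because \(\prod x_{j}\prod y_{i}\) has class \(-2K_{X}\).

The square-free monomials in \(v\) form an \(R\)-basis of the second ring. They
are eigenvectors of \(G\), and only \(1\) and \(v_{1}\cdots v_{n+r}\) are
invariant. Thus \(Y'/G=Y\).

At a point of \(Y'\), an equation \(v_{k}^{2}-g_{k}\) with \(v_{k}\neq0\) is
the only one whose differential involves \(dv_{k}\). The equations with
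\(v_{k}=0\) have differentials \(-dg_{k}\), which are independent by the
Hypothesis. So \(Y'\) is smooth of dimension \(n\). It is connected because the
\(g_{k}\) are non-constant, square-free, and pairwise coprime, hence
independent modulo squares. Finally, at least two of the \(v_{k}\) vanish at
any point with non-trivial stabilizer. So \(G\) acts freely in codimension one.
\end{proof}

\subsection{Lifting rational curves}
We always regard \(Y'\) as a variety over \(X\) through \(\pi'\). Since
\(\Phi^{*}D_{j}=2D_{j}\), the map \(\Phi\) acts by \(2^{k}\) on
\(\HH^{2k}(X)\) and by \(2\) on \(\HH_{2}(X;\ZZ)\).

\begin{lemma}\label{lem:lift}
The invariants \(\langle\cdots\rangle^{Y}_{\beta}\) vanish unless
\(\beta=2d\) with \(d\in\NE(X)\). For \(a_{i}\in\HH^{2k_{i}}(X)\), we have
\[
\langle a_{1}\psi^{l_{1}},\ldots,a_{m}\psi^{l_{m}}\rangle^{Y}_{2d}
=\frac{2^{k_{1}+\cdots+k_{m}}}{|G|}\,
\langle a_{1}\psi^{l_{1}},\ldots,a_{m}\psi^{l_{m}}\rangle^{Y'}_{d}.
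\]
\end{lemma}

\begin{proof}
A twisted stable map \(C\to[Y'/G]\) is a \(G\)-torsor on \(C\) with an
equivariant map to \(Y'\). It is representable, so the torsor has non-trivial
monodromy around each stacky point of each component.

Let \(C\) have genus zero and no stacky markings. Suppose that it has a stacky
node. The stacky nodes are the edges of a forest in the dual tree of \(C\), and
a leaf of this forest is a component with exactly one stacky point. The rest of
that component is an affine line, on which the torsor is trivial. This is a
contradiction.

So \(C\) is an ordinary tree of rational curves and is simply connected. By
proper base change, a \(G\)-torsor on a family of such curves is pulled back
from a unique \(G\)-torsor on the base. The moduli stack of genus zero stable
maps to \([Y'/G]\) with \(m\) untwisted markings is therefore
\([\Mbar_{0,m}(Y')/G]\). The map from \(\Mbar_{0,m}(Y')\) to this quotient is
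\'etale of degree \(|G|\). It preserves the \(\psi\)-classes. It also preserves
the obstruction theory, and hence the virtual class, because the tangent bundle
of \([Y'/G]\) pulls back to that of \(Y'\).

By \eqref{eq:square}, the insertion \(a_{i}\) on \(Y\) pulls back to the
insertion \(\Phi^{*}a_{i}=2^{k_{i}}a_{i}\) on \(Y'\). Likewise, a curve of
class \(d\) in \(Y'\) maps to a curve of class \(\Phi_{*}d=2d\) in \(Y\).
\end{proof}

\subsection{Genus zero invariants of the pre-quotient space}

\begin{lemma}\label{lem:I}
The manifold \(Y'\) has trivial canonical class, and
\[
J_{Y'}(B_{1}/B_{0};1)=\widehat{\Gamma}\cdot B/B_{0}.
\]
\end{lemma}

\begin{proof}
The equations of \(Y'\) have classes \(L_{i}=2(E_{i}+\xi_{i})\). These are nef,
since \(y_{i}\) and the sections in \(\eta_{i}\HH^{0}(X,E_{i})\) have no common
zero. Moreover,
\[
-K_{P}=\sum_{j}D_{j}+\sum_{i}(E_{i}+\xi_{i})+\sum_{i}\xi_{i}=\sum_{i}L_{i}.
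\]
Hence \(K_{Y'}=0\) and Theorem \ref{thm:givental} applies.

Record a curve class \(\delta\) of \(P\) as \((d,k)\), where \(d\) is its image
in \(X\) and \(k_{i}=\xi_{i}\cdot\delta\). Write
\(\mathbf{t}=t'+\sum_{i}(\log\lambda_{i})\xi_{i}\) with \(t'\in\HH^{2}(X)\). By
\eqref{eq:xi},
\[
I=\sum_{(d,k)\in\NE(P)}
\frac{e^{t'+t'\cdot d}}{\prod_{j}(1+D_{j})_{D_{j}\cdot d}}
\prod_{i=1}^{r}\frac{\lambda_{i}^{k_{i}}}{(1)_{k_{i}}}\cdot
\frac{(1+2E_{i})_{2(E_{i}\cdot d+k_{i})}}{(1+E_{i})_{E_{i}\cdot d+k_{i}}}.
\]
By \eqref{eq:negative}, the factor \(1/(1)_{k_{i}}\) vanishes when \(k_{i}<0\).
So \(I\) contains no negative powers of the \(\lambda_{i}\), and neither does
\(\tau=I_{1}/I_{0}\). Both take values in \(\HH^{\bullet}(X)\), and
\eqref{eq:givental} reads
\[
I/I_{0}=J_{Y'}(\tau;1).
\]
Every curve in \(Y'\) has \(k=0\), so the right-hand side involves \(\lambda\)
only through \(\tau\). We may therefore put \(\lambda=0\) in this identity.

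The class \((d,0)\) is effective exactly when \(d\) is, since the section
\(\{y=0\}\) of \(P\to X\) misses the divisors at infinity. With
\(b_{i}=E_{i}+E_{i}\cdot d\), we get
\[
I|_{\lambda=0}=\widehat{\Gamma}\sum_{d\in\NE(X)}
\frac{e^{t'+t'\cdot d}}{\prod_{j}\Gamma(1+D_{j}+D_{j}\cdot d)}
\prod_{i=1}^{r}\frac{\Gamma(1+2b_{i})}{\Gamma(1+b_{i})}.
\]
The duplication formula
\(\Gamma(1+2b)/\Gamma(1+b)=4^{b}\,\Gamma(\frac12+b)/\Gamma(\frac12)\) turns
this into
\[
I|_{\lambda=0}=\widehat{\Gamma}\cdot B(t),\qquad t=t'+(\log4)\,c_{1}(X).
\]
The \(\HH^{2}\)-component of \(\widehat{\Gamma}\) is a multiple of
\(\sum D_{j}-\sum E_{i}=0\). Hence \(I_{0}=B_{0}\) and \(I_{1}=B_{1}\) at
\(\lambda=0\), and the lemma follows.
\end{proof}

\subsection{The mirror theorem}

\begin{theorem}\label{thm:main}
For every nef-partition, we have
\begin{equation}\label{eq:main}
J_{Y}\Bigl(\frac{\tau}{2};\frac12\Bigr)
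=\widehat{\Gamma}\cdot\frac{B(t)}{B_{0}(t)},
\qquad\tau=\frac{B_{1}(t)}{B_{0}(t)}.
\end{equation}
This identity determines every invariant
\(\langle a_{1}\psi^{l_{1}},\ldots,a_{m}\psi^{l_{m}}\rangle^{Y}_{\beta}\) with
\(a_{i}\in\HH^{\bullet}(X)\).
\end{theorem}

\begin{proof}
Only the classes \(\beta=2d\) contribute to \(J_{Y}\), so Definition
\ref{def:J} gives
\begin{equation}\label{eq:unwound}
\int_{Y}a\,J_{Y}\Bigl(\frac{\tau}{2};\frac12\Bigr)=\int_{Y}a\,e^{\tau}
+\sum_{d\neq0}\sum_{l\ge0}e^{\tau\cdot d}\,2^{l+2}
\langle a\,e^{\tau}\psi^{l}\rangle^{Y}_{2d}.
\end{equation}
The space \(\Mbar_{0,1}(Y')\) has virtual dimension \(n-2\). For
\(b\in\HH^{2k}(X)\), the invariant \(\langle b\psi^{l}\rangle^{Y'}_{d}\) thus
vanishes unless \(k+l+2=n\). Since \(|G|=2^{n+r-1}\), Lemma \ref{lem:lift}
yields
\[
2^{l+2}\langle b\psi^{l}\rangle^{Y}_{2d}
=2^{1-r}\langle b\psi^{l}\rangle^{Y'}_{d}.
\]
We also have \(\int_{Y}b=2^{1-r}\int_{Y'}b\), because \(\pi\) and \(\pi'\) have
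degrees \(2\) and \(2^{r}\). Hence \(J_{Y}(\tau/2;1/2)=J_{Y'}(\tau;1)\), and
Lemma \ref{lem:I} proves \eqref{eq:main}.

We turn to the last assertion. By Lemma \ref{lem:lift} it suffices to prove it
for \(Y'\). Invariants of degree zero are classical, and the case \(m=0\)
reduces to \(m=1\) by the divisor equation. The mirror map is
\(t-(\log4)c_{1}(X)\) plus a series in the \(e^{t\cdot d}\) with \(d\neq0\), so
it is invertible. Thus \eqref{eq:main} gives all invariants with \(m=1\).

For \(m\ge2\) and \(d\neq0\) we follow \cite{LP}. Fix an ample class \(\omega\)
on \(X\) and use lexicographic induction on \((\omega\cdot d,m)\). The class
\(a_{m}\) is a polynomial in divisors of \(X\). So Theorem \ref{thm:LP} moves
the whole last insertion to the first marking, up to boundary terms whose
coefficients depend only on curve classes in \(X\). The string equation then
removes the last marking.

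Each boundary term is a product of two invariants joined by the diagonal class
of \(Y'\). The deck group of \(\pi'\) fixes the other insertions and the curve
classes in \(X\), and its invariant cohomology is \(\HH^{\bullet}(X)\).
Averaging in each factor therefore replaces the diagonal by its projection to
\(\HH^{\bullet}(X)^{\otimes2}\), which is \(2^{-r}\) times the diagonal of
\(X\). If both factors have non-zero degree, then both have smaller degree. If
one has degree zero, it carries at least two of the original markings, so the
other has fewer than \(m\) markings. This completes the induction.
\end{proof}

\section{Double covers of \texorpdfstring{\(\PP^{3}\)}{P3}}
Let \(X=\PP^{3}\) with hyperplane class \(H\). A nef-partition has
\(E_{i}=n_{i}H\) with \(n_{1}+\cdots+n_{r}=4\). The partition \((1,1,1,1)\)
gives the cover branched along eight planes. The partition \((4)\) gives the
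cover branched along four planes and a quartic.

\subsection{Picard--Fuchs equations and the Yukawa coupling}
Put \(t=(\log z)H\) and \(\theta=z\,d/dz\), and write
\(B=\sum_{k=0}^{3}\varpi_{k}(z)H^{k}\). Comparing consecutive terms of \(B\)
shows that the \(\varpi_{k}\) form a basis of solutions of
\[
\mathcal{L}=\theta^{4}-\kappa z\,Q(\theta),\qquad
Q(\theta)=\prod_{i=1}^{r}\prod_{k=1}^{n_{i}}
\Bigl(\theta+\frac{2k-1}{2n_{i}}\Bigr),\qquad
\kappa=\prod_{i=1}^{r}n_{i}^{n_{i}}.
\]
This is the Picard--Fuchs operator of \(Y^{\vee}\); compare
\cite[\S3.1, \S4.1]{LLY25}. We have \(Q(-1-\theta)=Q(\theta)\). It follows that
\(\mathcal{L}\) is formally self-adjoint, with \(\theta^{*}=-\theta\), and that
\begin{equation}\label{eq:L}
\mathcal{L}=(1-\kappa z)\theta^{4}-2\kappa z\,\theta^{3}+\cdots.
\end{equation}

Let \(\Omega\) be the holomorphic three-form whose periods solve
\(\mathcal{L}\). Griffiths transversality gives
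\(2\theta\int\Omega\wedge\theta^{3}\Omega=\int\Omega\wedge\theta^{4}\Omega\).
By \eqref{eq:L}, \(\int\Omega\wedge\theta^{3}\Omega\) is then a constant
multiple of \(1/(1-\kappa z)\). As in \cite{LLY25}, the constant is normalized
to be \(\int_{Y}H^{3}=2\). In the flat coordinate \(T=\varpi_{1}/\varpi_{0}\),
the normalized Yukawa coupling is therefore
\[
K:=\frac{2}{(1-\kappa z)\,\varpi_{0}^{2}\,(\theta T)^{3}}.
\]
The next identity is well known, and we include a proof for completeness.

\begin{lemma}\label{lem:yukawa}
We have \(K=2\,\dfrac{d^{2}}{dT^{2}}\Bigl(\dfrac{\varpi_{2}}{\varpi_{0}}\Bigr)\).
\end{lemma}

\begin{proof}
Let \(W\) denote the Wronskian with respect to \(\theta\), and put
\(W_{k}=W(\varpi_{0},\ldots,\varpi_{k-1})\). Then
\[
W_{3}=\varpi_{0}^{3}\,(\theta T)^{3}\,
\frac{d^{2}}{dT^{2}}\Bigl(\frac{\varpi_{2}}{\varpi_{0}}\Bigr),
\]
so we must show that \(h:=(1-\kappa z)W_{3}\) equals \(\varpi_{0}\).

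By \eqref{eq:L} and Abel's formula, \(W_{4}\) is a non-zero multiple of
\((1-\kappa z)^{-2}\). The fourth order operator
\(f\mapsto\theta\bigl(W(\varpi_{0},\varpi_{1},\varpi_{2},f)/W_{4}\bigr)\) kills
every \(\varpi_{k}\) and has leading coefficient \(W_{3}/W_{4}\). It is
therefore a non-zero constant multiple of \(h\mathcal{L}\). Thus
\(h\mathcal{L}\) is a total derivative, which means that
\(\mathcal{L}h=\mathcal{L}^{*}h=0\).

Both \(T-\log z\) and \(\varpi_{2}/\varpi_{0}-T^{2}/2\) are power series in
\(z\), being coefficients of \(\log(z^{-H}B)\). So \(h\) is a power series with
constant term \(1\). The only such solution of \(\mathcal{L}\) is
\(\varpi_{0}\).
\end{proof}

\subsection{An instanton calculation}
By Lemma \ref{lem:lift}, only curves of even degree contribute to the untwisted
invariants. The \(A\)-model correlation function is
\[
\langle H,H,H\rangle(q):=2+\sum_{d\ge1}\langle H,H,H\rangle^{Y}_{2d}\,q^{d}.
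\]

\begin{theorem}\label{thm:P3}
For every nef-partition on \(\PP^{3}\), we have \(\langle H,H,H\rangle(q)=K\)
under the mirror map \(q=e^{T}\).
\end{theorem}

\begin{proof}
Here \(\tau=TH\). Pair \eqref{eq:main} with \(a=H\) and use \eqref{eq:unwound}.
The one-pointed moduli spaces have virtual dimension one, and
\(\widehat{\Gamma}=1+O(H^{2})\). We obtain
\[
T^{2}+4\sum_{d\ge1}\langle H\rangle^{Y}_{2d}\,q^{d}
=2\,\frac{\varpi_{2}}{\varpi_{0}}+\text{constant}.
\]
Now differentiate twice in \(T\). The divisor equation gives
\(4d^{2}\langle H\rangle^{Y}_{2d}=\langle H,H,H\rangle^{Y}_{2d}\), so the
left-hand side becomes \(\langle H,H,H\rangle(q)\). The right-hand side becomes
\(K\) by Lemma \ref{lem:yukawa}.
\end{proof}

\begin{remark}
For the partition \((1,1,1,1)\) one finds \(\varpi_{0}=1+z/16+\cdots\) and
\(T=\log(z/256)+z/4+\cdots\), so \(K=2+64q+\cdots\). For the partition \((4)\)
one finds \(\varpi_{0}=1+105z/16+\cdots\) and \(T=\log(z/256)+247z/4+\cdots\),
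so \(K=2+29504q+\cdots\). These agree with \cite[\S3.2, \S4.2]{LLY25}. The
exponent of \(q\) is the degree of the lifted curve in \(Y'\), which is half of
its degree in \(Y\).
\end{remark}

\end{document}
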